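\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp Comparison Principles for Robin Problems with Parameters of Either Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all Robin parameters for which cap symmetrization of the source increases the convex means of the solution of Poisson's equation on a shell or a ball. The region is explicit and includes negative parameters, which answers a question of Langford. Throughout this region we add to the comparison a remainder term with the best constant, and we deduce the equality cases and a quadratic stability estimate. On balls we determine the exact range for each individual $L^p$-norm; it is larger for $p=2$ than for every other $p$. We also find the exact range on cylinders, with no smoothness assumptions.
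\end{abstract}

\maketitle

\section{Introduction}

A comparison principle bounds the solution of a boundary value problem by the solution of a more symmetric problem. The model is Talenti's theorem \cite{Talenti}, which treats Dirichlet conditions and symmetrizes both the domain and the source. Under Neumann conditions, Langford \cite{L1,L3} kept the domain fixed, rearranged the source along spheres or segments, and showed that the convex means of the solution increase. See also Brock \cite{Brock} and Chapter 10 of Baernstein's book \cite{Baernstein}.

For Robin conditions, Alvino, Nitsch, and Trombetti \cite{ANT} obtained comparisons in Lorentz norms under Schwarz symmetrization. Langford \cite{L} compared convex means on shells, balls, and cylinders, assuming that the Robin parameters are nonnegative. His maximum principle argument uses this sign, and he asked whether comparison results exist for negative parameters. Later, Langford and McDonald \cite{LM} treated intervals. Gentile, Mazari-Fouquer, and Prunier \cite{GMP} added boundary data and potentials to the theorem on balls and settled its equality case, for a positive parameter and bounded nonnegative data. Negative parameters have been studied in shape optimization, for instance for torsional rigidity \cite{GKP}, but we know of no earlier answer to Langford's question in the settings of \cite{L}. In this paper we give necessary and sufficient conditions in all three settings.

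We first fix notation. Let $n\geq2$ and $0\leq a<b<+\infty$. Let $A\subseteq\R^n$ be the shell $\{a<|x|<b\}$ if $a>0$, and the ball $\{|x|<b\}$ if $a=0$. Write $\Sp=\Sp^{n-1}$, with surface measure $\sigma$, and let $\omega_k$ be the volume of the unit ball of $\R^k$. Let $K(\theta)\subseteq\Sp$ be the cap of geodesic radius $\theta$ about $e_1$. The cap symmetrization $f^\#$ of $f$ is the function that, on each sphere $\{|x|=r\}$, is equimeasurable with $f$ and is a nondecreasing function of $x_1$. Put
\[
Jf(r,\theta)=\int_{K(\theta)}f(r\xi)\,d\sigma,\qquad
f^\bigstar(r,\theta)=Jf^\#(r,\theta)=\max_{\sigma(E)=\sigma(K(\theta))}\int_Ef(r\xi)\,d\sigma .
\]

Given $\alpha,\beta\in(-\infty,+\infty]$ and $f\in L^2(A)$, we consider weak solutions of
\begin{equation}\label{eq:pde}
\begin{array}{rclcl@{\qquad}rclcl}
-\Delta u&=&f&\text{in}&A,&-\Delta v&=&f^\#&\text{in}&A,\\
\frac{\partial u}{\partial\nu}+\alpha u&=&0&\text{on}&\{|x|=a\},&\frac{\partial v}{\partial\nu}+\alpha v&=&0&\text{on}&\{|x|=a\},\\
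\frac{\partial u}{\partial\nu}+\beta u&=&0&\text{on}&\{|x|=b\},&\frac{\partial v}{\partial\nu}+\beta v&=&0&\text{on}&\{|x|=b\}.
\end{array}
\end{equation}
The value $+\infty$ stands for a Dirichlet condition, and the inner condition is omitted on the ball. A \emph{null solution} is a solution with $f=0$. We call a pair of solutions $(u,v)$ \emph{admissible} if $u-v$ is orthogonal in $L^2(A)$ to every radial null solution. This is no restriction when solutions are unique. For $\alpha=\beta=0$ it says that $u$ and $v$ have the same mean.

Finally, set
\[
q=(a/b)^n,\qquad X=(1-q)a\alpha+n-1+q,\qquad Y=(1-q)b\beta+1+(n-1)q,
\]
with $a\alpha=0$ on the ball. Our first result gives the whole range of the comparison.

\begin{theorem}[Exact Range on Shells and Balls]\label{th:range}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The parameters satisfy
\begin{equation}\label{eq:range}
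X>0,\qquad Y>0,\qquad XY>n^2q.
\end{equation}
On the ball, this means $\beta>-1/b$.
\item[(ii)] For every $f\in L^2(A)$ and every admissible pair,
\[
u^\bigstar(r,\theta)\leq Jv(r,\theta),\qquad a<r<b,\quad 0<\theta<\pi.
\]
\item[(iii)] For every $f\in L^2(A)$, every admissible pair, and every convex $\phi:\R\to\R$,
\[
\int_{\{|x|=r\}}\phi(u)\,dS\leq\int_{\{|x|=r\}}\phi(v)\,dS,\qquad a<r<b.
\]
\item[(iv)] For every $f\in L^\infty(A)$ and every admissible pair, $\|u\|_{L^\infty(A)}\leq\|v\|_{L^\infty(A)}$.
\end{enumerate}
\end{theorem}

At $\alpha=\beta=0$ we have $XY-n^2q=(n-1)(1-q)^2>0$. So the quadrant $\alpha,\beta\geq0$ covered by \cite{L} lies in the interior of the region \eqref{eq:range}, and both parameters may be negative at once. In that case the Robin Laplacian has a negative eigenvalue and does not obey the maximum principle. Under \eqref{eq:range} all null solutions are radial, so admissible pairs exist whenever $f$ is orthogonal to them.

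Condition \eqref{eq:range} has a simple meaning. Let $\widehat A\subseteq\R^{n+2}$ be the shell or ball with the same radii as $A$, and give it the Robin parameters
\[
\widehat\alpha=\alpha-1/a,\qquad\widehat\beta=\beta+1/b.
\]
We call this the \emph{lifted problem}. Then \eqref{eq:range} holds exactly when its lowest eigenvalue $\widehat\lambda$ is positive. In that case let $\widehat G$ be its Green function, and define
\[
\kappa=2\pi\min\big\{\widehat G(re_1,-se_1):\ re_1,\,se_1\in\partial\widehat A,\ r,s>0\big\}.
\]
Define also the moment and the moment deficit of $f$ by
\[
\mu(f)=\int_Ax_1f^\#\,dx,\qquad\delta(f)=\mu(f)-\Big|\int_Axf\,dx\Big|.
\]
The Hardy--Littlewood inequality on spheres gives $0\leq\delta(f)\leq\mu(f)$. The next two theorems strengthen the results of \cite{L} even for nonnegative parameters.

\begin{theorem}[Optimal Remainder]\label{th:rem}
Assume \eqref{eq:range}. For every $f\in L^2(A)$ and every admissible pair,
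\begin{equation}\label{eq:rem}
u^\bigstar(r,\theta)+\kappa\,\omega_{n-1}\,r\sin^{n-1}\theta\;\delta(f)\leq Jv(r,\theta),\qquad a<r<b,\quad0<\theta<\pi .
\end{equation}
No larger constant can replace $\kappa$. If the Robin parameters are finite, then $\kappa>0$, and on the ball
\begin{equation}\label{eq:kappa}
\kappa=\frac1{\omega_nb^n}\int_0^1\frac{(1-\tau)\,\tau^{b\beta}}{(1+\tau)^{n+1}}\,d\tau .
\end{equation}
\end{theorem}

To state a stability result, we measure the asymmetry of $f$ by the Kantorovich--Rubinstein distance
\[
d(f)=\min_{R\in O(n)}\ \sup\Big\{\int_A\psi\,(f-f^\#\circ R)\,dx:\ \operatorname{Lip}(\psi)\leq1\Big\}.
\]

\begin{theorem}[Stability and Equality]\label{th:stab}
Assume \eqref{eq:range}. Let $f\in L^2(A)$, let $(u,v)$ be admissible, and fix $r\in(a,b)$.
\begin{enumerate}
\item[(a)] If $\phi(t)-t^2$ is convex, then
\[
\int_\Sp\phi(u(r\xi))\,d\sigma+c_n\kappa^2r^2\,d(f)^2\leq\int_\Sp\phi(v(r\xi))\,d\sigma,
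\]
where $c_n>0$ depends only on $n$. The power of $d(f)$ cannot be lowered, even if the constant may depend on $f^\#$.
\item[(b)] If $\phi$ is strictly convex, and $\phi(u)$ and $\phi(v)$ have the same finite integral over $\{|x|=r\}$, then $f=f^\#\circ R$ and $u=v\circ R$ for some $R\in O(n)$.
\end{enumerate}
\end{theorem}

Part (b) extends the rigidity theorem of \cite{GMP} for homogeneous boundary conditions to shells, signed data, and the whole range \eqref{eq:range}, and it requires equality on one sphere only. For stability in related inequalities, see \cite{ALM} on Talenti's theorem and \cite{ONeill} on convolution on the sphere.

One may ask whether a single $L^p$ comparison survives outside \eqref{eq:range}. On balls we answer this for every $p$. Put
\[
\Phi(\rho)=\int_0^1\Big(1-\frac{1-\rho y^2}{(1+\rho y^2)^{n+1}}\Big)y^{n+1}\,dy,\qquad0\leq\rho\leq1.
\]
This function is increasing and comparable to $\rho$. Hence the equation
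\begin{equation}\label{eq:gamma}
\frac1{(n+2)\gamma^2}=\int_0^1\Phi(\tau)\,\tau^{-\gamma-1}\log\frac1\tau\,d\tau
\end{equation}
has exactly one root $\gamma_n\in(0,1)$: the left side decreases from $+\infty$, and the right side increases to $+\infty$. Numerically, $\gamma_2\approx0.40$.

\begin{theorem}[Exact Range for Each $L^p$-Norm on Balls]\label{th:lp}
Let $A$ be the ball of radius $b$, and fix $1\leq p\leq+\infty$. The inequality $\|u\|_{L^p(A)}\leq\|v\|_{L^p(A)}$ holds for every $f\in L^2(A)$ and every admissible pair if and only if
\[
\begin{cases}
b\beta>-1,&\text{when }p\neq2,\\
b\beta\geq-1-\gamma_n\ \text{ and }\ b\beta\neq-1,&\text{when }p=2.
\end{cases}
\]
\end{theorem}

Our last result concerns a cylinder $\Omega=D\times(0,\ell)$, where $D\subseteq\R^{n-1}$ is a bounded Lipschitz domain. Let $\alpha\in L^\infty(\partial D)$ be real valued, and let $\lambda_1(D;\alpha)$ be the lowest Robin eigenvalue of $D$. Here $f^\#$ is the decreasing rearrangement of $f(x,y)$ in $y$, with $Jf(x,y)=\int_0^yf(x,t)\,dt$ and $f^\bigstar=Jf^\#$. We consider weak solutions of $-\Delta u=f$ and $-\Delta v=f^\#$, with Neumann conditions on $D\times\{0,\ell\}$ and the Robin condition with coefficient $\alpha$ on $\partial D\times(0,\ell)$. The pair $(u,v)$ is admissible if $u-v$ is orthogonal to every null solution that is independent of $y$.

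\begin{theorem}[Exact Range on Cylinders]\label{th:cyl}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\lambda_1(D;\alpha)>-\pi^2/\ell^2$.
\item[(ii)] For every $f\in L^2(\Omega)$ and every admissible pair, $u^\bigstar(x,\cdot)\leq Jv(x,\cdot)$ on $[0,\ell]$ for almost every $x\in D$.
\item[(iii)] For every $f\in L^2(\Omega)$, every admissible pair, and every convex $\phi$, we have $\int_0^\ell\phi(u(x,y))\,dy\leq\int_0^\ell\phi(v(x,y))\,dy$ for almost every $x\in D$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.3]{L}, conclusions (ii) and (iii) are proved for smooth $D$ and constant $\alpha\geq0$, under the assumption that $u,v\in C^2(\overline\Omega)$.

In place of the subharmonicity of star functions, we apply the rearrangement inequality of Baernstein and Taylor \cite{BT} to a Green function. Green functions were also used for comparison results in \cite{Brock} and \cite{LM}. The key point is that the angular derivative of the Robin Green function of $A$ is a positive multiple of $\widehat G$. This rests on the classical differentiation formula for zonal harmonics. The remainder term comes from subtracting a multiple of the kernel $x\cdot y$, an idea modeled on the reduction to a quadratic potential of Yan and Yao \cite{YY}.

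Section 2 collects the facts we need about Robin problems, rearrangements, and Green functions. Section 3 contains the proofs of the five theorems.

\section{Background}

\subsection{Robin Problems.}
Let $H$ be the self-adjoint operator in $L^2(A)$ given by $-\Delta$ with the boundary conditions in \eqref{eq:pde}. It is bounded below and has compact resolvent. Solutions lie in $H^2(A)$, and in $C^1(\overline A)$ if the data are bounded. In particular, each slice $u(r\,\cdot)$ belongs to $L^2(\Sp)$.

Let $\bar f$ be the radial function obtained by averaging $f$ over spheres. Averaging commutes with $H$, and $f$ and $f^\#$ have the same average. So for an admissible pair, $\bar u-\bar v$ is a radial null solution. It is therefore orthogonal to $u-v$, which gives
\begin{equation}\label{eq:means}
\bar u=\bar v .
\end{equation}

The first eigenfunction $\widehat\varphi$ of the lifted problem is radial and positive in $\widehat A$.

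\begin{lemma}\label{lem:eig}
The function $\Psi(x)=x_1\widehat\varphi(|x|)$ is an eigenfunction of $H$ with eigenvalue $\widehat\lambda$. Moreover, $\widehat\lambda>0$ if and only if \eqref{eq:range} holds.
\end{lemma}

\begin{proof}
In $\R^n$ we have $\Delta(x_1z(r))=x_1\big(z''+\frac{n+1}rz'\big)$. The function $x_1z(r)$ satisfies the boundary conditions with parameters $\alpha,\beta$ exactly when $z$ satisfies those with $\widehat\alpha,\widehat\beta$. This proves the first claim.

On the ball, $\widehat\lambda>0$ exactly when $\widehat\beta>0$. On the shell, $\widehat\lambda>0$ exactly when the form
\[
\int_a^bz'(r)^2r^{n+1}\,dr+\widehat\alpha a^{n+1}z(a)^2+\widehat\beta b^{n+1}z(b)^2
\]
is positive definite. For given boundary values, the integral has minimum $\frac{na^n}{1-q}(z(b)-z(a))^2$. So the form is positive definite exactly when the matrix
\[
\frac1{1-q}\begin{pmatrix}a^nX&-na^n\\-na^n&b^nY\end{pmatrix}
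\]
is, and this is \eqref{eq:range}. A Dirichlet condition deletes the corresponding row and column, again in agreement with \eqref{eq:range}.
\end{proof}

\subsection{Star Functions and Rearrangements on the Sphere.}
We use the symbols $\#$, $J$, and $\bigstar$ also for functions on $\Sp$. Write $F\prec W$ if $F^\bigstar\leq W^\bigstar$ and $\int F\,d\sigma=\int W\,d\sigma$. We need two published results. The first is \cite[Propositions 10.1 and 10.3]{Baernstein}, and it holds equally on an interval. The second is from \cite{BT}.

\begin{proposition}[Majorization]\label{prop:maj}
If $F,W\in L^1(\Sp)$ and $F\prec W$, then $\int\phi(F)\,d\sigma\leq\int\phi(W)\,d\sigma$ for every convex $\phi:\R\to\R$.
\end{proposition}

\begin{theorem}[Baernstein--Taylor]\label{th:BT}
If $k$ is bounded and nondecreasing on $[-1,1]$ and $F,W\in L^1(\Sp)$, then
\[
\iint F(\xi)W(\eta)k(\xi\cdot\eta)\,d\sigma\,d\sigma\leq\iint F^\#(\xi)W^\#(\eta)k(\xi\cdot\eta)\,d\sigma\,d\sigma .
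\]
\end{theorem}

No sign conditions are needed here, since adding a constant to $F$, $W$, or $k$ changes both sides equally.

We record two elementary facts. If $\sigma(E)=\sigma(K(\theta))$, then
\begin{equation}\label{eq:m}
\Big|\int_E\xi\,d\sigma\Big|\leq\int_{K(\theta)}\xi_1\,d\sigma=\omega_{n-1}\sin^{n-1}\theta=:m(\theta).
\end{equation}
Also, for $W\in L^2(\Sp)$,
\begin{equation}\label{eq:sym}
W^\bigstar\leq JW\quad\Longrightarrow\quad W=W^\#\ \text{ a.e.}
\end{equation}
Indeed, in that case $W$ and $W^\#$ have the same integral over each cap $K(\theta)$. The level sets of $W^\#$ are such caps, so $\int WW^\#=\int(W^\#)^2=\int W^2$, and $\|W-W^\#\|_2=0$.

The next lemma shows that the moment deficit controls the asymmetry.

\begin{lemma}\label{lem:moment}
For every $f\in L^2(A)$, we have $d(f)^2\leq C_n\,\mu(f)\,\delta(f)$.
\end{lemma}

\begin{proof}
All constants depend only on $n$. First let $E\subseteq\Sp$ have the measure of $K=K(\theta)$, and put
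\[
\mathcal D=\int_\Sp(\one_K-\one_E)\xi_1\,d\sigma=\int_{E\triangle K}|\xi_1-\cos\theta|\,d\sigma .
\]
We claim that for every $1$-Lipschitz function $\psi$ on $\Sp$,
\begin{equation}\label{eq:sets}
\Big|\int_\Sp\psi\,(\one_K-\one_E)\,d\sigma\Big|\leq C\sqrt{m(\theta)\,\mathcal D}.
\end{equation}
Taking complements and applying $\xi\mapsto-\xi$ preserves $m(\theta)$ and $\mathcal D$. So we may assume $0<\theta\leq\pi/2$, and then $m(\theta)$ is comparable to $\sigma(K)$.

Put $z=1-\xi_1$, $z_0=1-\cos\theta$, and $e=\sigma(E\triangle K)\leq2\sigma(K)$. The distribution of $z$ has density proportional to $(z(2-z))^{(n-3)/2}$. Hence for some $C_1\geq2$,
\[
\sigma\{|z-z_0|<\varepsilon z_0\}\leq C_1\varepsilon\,\sigma(K),\qquad0<\varepsilon\leq1/2 .
\]
Take $\varepsilon=e/(2C_1\sigma(K))$. Then $|z-z_0|\geq\varepsilon z_0$ on at least half of $E\triangle K$, so $z_0e^2\leq4C_1\sigma(K)\mathcal D$. Since
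\[
|\psi(\xi)-\psi(e_1)|\leq\sqrt{2z}\leq\sqrt{2z_0}+\sqrt{2|z-z_0|},
\]
the left side of \eqref{eq:sets} is at most $e\sqrt{2z_0}+\sqrt{2e\mathcal D}$. This proves the claim.

Now rotate $f$ so that $\int xf\,dx$ is a nonnegative multiple of $e_1$. This changes none of $d$, $\mu$, $\delta$. Let $m_{s,\tau}$ and $\mathcal D_{s,\tau}$ be the quantities above for $E=\{\xi:f(s\xi)>\tau\}$. The layer cake formula gives
\[
\mu(f)=\int_a^b\!\!\int_\R m_{s,\tau}\,s^n\,d\tau\,ds,\qquad\delta(f)=\int_a^b\!\!\int_\R\mathcal D_{s,\tau}\,s^n\,d\tau\,ds .
\]
If $\psi$ is $1$-Lipschitz on $A$, then $\psi(s\,\cdot)$ is $s$-Lipschitz on $\Sp$. By \eqref{eq:sets} and Cauchy--Schwarz,
\[
\int_A\psi\,(f-f^\#)\,dx\leq C\int_a^b\!\!\int_\R\sqrt{m_{s,\tau}\mathcal D_{s,\tau}}\;s^n\,d\tau\,ds\leq C\sqrt{\mu(f)\delta(f)}.\qedhere
\]
\end{proof}

\subsection{Shells and Balls: Green Functions in Dimensions $n$ and $n+2$.}
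Let $Z_k(\xi\cdot\eta)$ be the kernel of the projection onto spherical harmonics of degree $k$ on $\Sp^{n-1}$, and let $\widehat Z_k$ be the same kernel on $\Sp^{n+1}$; see \cite[Chapter IV]{SW}. Their generating functions are the Poisson kernels
\begin{align*}
P(\rho,t)&=\sum_{k\geq0}\rho^kZ_k(t)=\frac{1-\rho^2}{n\omega_n(1-2\rho t+\rho^2)^{n/2}},\\
\widehat P(\rho,t)&=\sum_{k\geq0}\rho^k\widehat Z_k(t)=\frac{1-\rho^2}{2\pi\omega_n(1-2\rho t+\rho^2)^{(n+2)/2}} .
\end{align*}
Since $\partial_tP=2\pi\rho\widehat P$, we obtain the classical formula
\begin{equation}\label{eq:Z}
Z_k'=2\pi\widehat Z_{k-1},\qquad k\geq1 .
\end{equation}
The bound $|\widehat Z_j(t)|\leq\widehat Z_j(1)$ implies that, for smooth zonal functions,
\begin{equation}\label{eq:dom}
\sum_{j\geq0}c_j\widehat Z_j\geq0\ \text{ on }[-1,1]\quad\Longrightarrow\quad|c_j|\leq c_0\ \text{ for all }j .
\end{equation}

On functions $y(r)Y_k(\xi)$, with $Y_k$ a spherical harmonic of degree $k$, the operator $H$ acts as
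\[
H_ky=-y''-\frac{n-1}ry'+\frac{k(k+n-2)}{r^2}y .
\]
When $H_k$ is invertible, let $g_k(r,s)$ be the kernel of its inverse with respect to $s^{n-1}ds$. Define $\widehat H_k$ and $\widehat g_k$ in the same way for the lifted problem, using $s^{n+1}ds$. For $k\geq1$, a direct computation gives $H_k(rz)=r\widehat H_{k-1}z$, and the boundary conditions correspond as in Lemma \ref{lem:eig}. So $H_k$ is invertible exactly when $\widehat H_{k-1}$ is, and then
\begin{equation}\label{eq:g}
g_k(r,s)=rs\,\widehat g_{k-1}(r,s).
\end{equation}

Suppose now that $\widehat\lambda>0$. Then $H_k$ is invertible for all $k\geq1$, so every null solution is radial. The lifted quadratic form is coercive. Testing with the negative part of a solution shows that $\widehat G\geq0$, whatever the signs of $\widehat\alpha$ and $\widehat\beta$. By standard elliptic theory, $\widehat G$ is symmetric, superharmonic in each variable, positive in the interior, and smooth up to the boundary away from the diagonal. If the parameters are finite, it is also positive on the boundary. Indeed, at a boundary zero the Robin condition would force the normal derivative to vanish, contrary to Hopf's lemma. We write $\widehat G(r,s,t)$ for $\widehat G(r\xi,s\eta)$, where $t=\xi\cdot\eta$.

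\begin{proposition}[Shift of Dimension]\label{prop:shift}
Assume \eqref{eq:range}. For $r\neq s$ in $(a,b)$, the function $G(r,s,t)=\sum_{k\geq1}g_k(r,s)Z_k(t)$ is smooth in $t\in[-1,1]$, and
\begin{equation}\label{eq:shift}
\partial_tG(r,s,t)=2\pi rs\,\widehat G(r,s,t)\geq2\pi rs\,\widehat G(r,s,-1)\geq\kappa rs .
\end{equation}
If $Hu=f$, then for every $r\in(a,b)$ we have, in $L^2(\Sp)$,
\begin{equation}\label{eq:rep}
u(r\xi)=\bar u(r)+\int_a^b\Big(\int_\Sp G(r,s,\xi\cdot\eta)f(s\eta)\,d\sigma(\eta)\Big)s^{n-1}\,ds .
\end{equation}
\end{proposition}

\begin{proof}
For $r\neq s$, the function $\widehat G(r,s,t)=\sum_j\widehat g_j(r,s)\widehat Z_j(t)$ is smooth on the sphere. Its coefficients therefore decay faster than any power of $j$. So the series for $G$ can be differentiated termwise, and \eqref{eq:Z} and \eqref{eq:g} give the equality in \eqref{eq:shift}.

By \eqref{eq:dom} and \eqref{eq:g}, we have $|g_k(r,s)|\leq g_1(r,s)$ for $k\geq1$, and $g_1(r,\cdot)$ is bounded. Hence the outer integral in \eqref{eq:rep} converges in $L^2(\Sp)$. Both sides of \eqref{eq:rep} have the same spherical harmonic components, so they agree.

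Next, lift a second time, to dimension $n+4$. By Lemma \ref{lem:eig}, the lowest eigenvalue of that problem is an eigenvalue of the lifted problem, so it is positive. The equality in \eqref{eq:shift}, applied in dimension $n+2$, then shows that $\widehat G$ is nondecreasing in $t$. This gives the first inequality.

Finally, this monotonicity and the minimum principle for superharmonic functions give
\[
\widehat G(r,s,-1)\geq\min_{s'}\widehat G(r,s',-1),
\]
where $s'$ runs over the radii of the boundary spheres. By continuity this remains true when $r$ is a boundary radius. Applying it once in each variable gives the second inequality.
\end{proof}

On the unit ball the kernels are explicit. If $g_k^{\mathrm D}$ denotes the Dirichlet kernel, then for $k+\beta\neq0$,
\begin{equation}\label{eq:ball}
g_k(r,s)=g_k^{\mathrm D}(r,s)+\frac{(rs)^k}{k+\beta},\qquad
g_1^{\mathrm D}(r,s)=\frac rn(s^{1-n}-s)\quad(r\leq s).
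\end{equation}

\section{Proofs of Main Results}

The first two theorems are proved together.

\begin{proof}[Proof of Theorems \ref{th:range} and \ref{th:rem}]
\textbf{Step 1: Comparison with a Remainder.}
Assume \eqref{eq:range} and fix $r\in(a,b)$. Let $w$ be a bounded measurable function with $0\leq w(s)\leq2\pi\widehat G(r,s,-1)$, and write $wf$ for $w(|x|)f(x)$. Note that $(wf)^\#=wf^\#$. By \eqref{eq:shift}, for each $s\neq r$ the function
\[
t\mapsto G(r,s,t)-rs\,w(s)\,t
\]
is nondecreasing. Let $\sigma(E)=\sigma(K(\theta))$. Apply Theorem \ref{th:BT} with this kernel to $\one_E$ and $f(s\,\cdot)$, and integrate against $s^{n-1}ds$. By \eqref{eq:rep} and \eqref{eq:means},
\begin{equation}\label{eq:key}
\int_Eu(r\xi)\,d\sigma-r\Big(\int_E\xi\,d\sigma\Big)\cdot\Big(\int_Ax\,wf\,dx\Big)\leq Jv(r,\theta)-r\,m(\theta)\,\mu(wf).
\end{equation}
Using \eqref{eq:m} and maximizing over $E$, we find
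\begin{equation}\label{eq:weighted}
u^\bigstar(r,\theta)\leq Jv(r,\theta)-r\,m(\theta)\,\delta(wf).
\end{equation}
The choice $w=\kappa$ is allowed by \eqref{eq:shift}, and it gives \eqref{eq:rem}. In particular, (i) implies (ii).

Since $Jv\leq v^\bigstar$, statement (ii) and \eqref{eq:means} give $u(r\,\cdot)\prec v(r\,\cdot)$. So (ii) implies (iii) by Proposition \ref{prop:maj}. Taking $\phi(t)=(|t|-\|v\|_\infty)_+$ shows that (iii) implies (iv).

\textbf{Step 2: Necessity of \eqref{eq:range}.}
Suppose that $\widehat\lambda\leq0$. We show that (iv) fails. If there is a nonradial null solution $z$, take $f=0$, $u=z-\bar z$, and $v=0$. Otherwise $\widehat\lambda<0$ by Lemma \ref{lem:eig}, and $H$ is invertible on functions with zero spherical averages. Below, $H^{-1}$ denotes this inverse.

Fix $r_0\in(a,b)$ and $x_0=r_0e_1$. With $\Psi$ as in Lemma \ref{lem:eig}, put
\[
g=\Psi\,\one_{\{||x|-r_0|>\varepsilon\}},\qquad z=H^{-1}g .
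\]
As $\varepsilon\to0$, we have $g\to\Psi$ in $L^p$ for every finite $p$, and so $z\to\Psi/\widehat\lambda$ uniformly. Fix $\varepsilon$ so that $z(x_0)<0$.

Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $h_j$ be the indicator of $B(x_0,1/j)$ normalized to have integral one. Choose $\chi\in C_c^\infty(A)$ equal to $1$ near $x_0$, and put $p_j=\chi\,(\Gamma*h_j)$. Outside $B(x_0,1/j)$ we have $\Gamma*h_j=\Gamma(\cdot-x_0)$. So for large $j$,
\[
-\Delta p_j=h_j+\zeta,
\]
where $\zeta\in C_c^\infty(A)$ does not depend on $j$. Define
\[
u_j=p_j+H^{-1}(\bar\zeta-\zeta)-z,\qquad v_j=p_j+H^{-1}(\bar\zeta-\zeta)+z .
\]
Then $Hu_j=h_j+\bar\zeta-g$ and $Hv_j=h_j+\bar\zeta+g$.

Let $j$ be large. On spheres that meet $B(x_0,1/j)$, the function $g$ vanishes and $h_j$ is a positive multiple of the indicator of a cap about $e_1$. On the other spheres, $h_j$ vanishes and $g$ is a nonnegative multiple of $\xi_1$. Hence $Hv_j=(Hu_j)^\#$. The pair is admissible because $\bar z=0$.

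The functions $v_j$ are uniformly bounded below. They are uniformly bounded outside each neighborhood of $x_0$, and $v_j(x_0)\to+\infty$. So for large $j$, we have $\|v_j\|_\infty=v_j(x_j)$ at points $x_j\to x_0$, and
\[
u_j(x_j)=v_j(x_j)-2z(x_j)>\|v_j\|_\infty .
\]
This completes the proof of Theorem \ref{th:range}.

\textbf{Step 3: Optimality of $\kappa$.}
Assume \eqref{eq:range}, and suppose that \eqref{eq:rem} always holds with a constant $\kappa'$. Take $f$ bounded. Since $Ju\leq u^\bigstar$ and $\bar u=\bar v$,
\[
\int_{\Sp\setminus K(\theta)}(u-v)(r\xi)\,d\sigma\geq\kappa'r\,m(\theta)\,\delta(f).
\]
As $\theta\to\pi$, the ratio $m(\theta)/\sigma(\Sp\setminus K(\theta))$ tends to $1$. Therefore
\begin{equation}\label{eq:south}
u(-re_1)-v(-re_1)\geq\kappa'r\,\delta(f).
\end{equation}

Fix $s\in(a,b)$ with $s\neq r$, and put $\eta_\pm=(\cos\varepsilon,\pm\sin\varepsilon,0,\dots,0)$ for small $\varepsilon>0$. Let $f_j$ be the indicator of
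\[
\{\rho\eta:\ |\rho-s|<1/j,\ \eta\in\Sp,\ \operatorname{dist}(\eta,\{\eta_+,\eta_-\})<1/j\},
\]
normalized to have integral one. Then $f_j$ converges weakly to the average of the unit masses at $s\eta_\pm$, and $f_j^\#$ converges to the unit mass at $se_1$. So $\delta(f_j)\to s(1-\cos\varepsilon)$.

The source $f_j-\bar f_j$ has an admissible pair and has the same deficit as $f_j$. Apply \eqref{eq:south} to it and let $j\to\infty$ in \eqref{eq:rep}. This gives
\[
G(r,s,-\cos\varepsilon)-G(r,s,-1)\geq\kappa'rs(1-\cos\varepsilon).
\]
Letting $\varepsilon\to0$ and using \eqref{eq:shift}, we get $\kappa'\leq2\pi\widehat G(r,s,-1)$. Sending $r$ and $s$ to boundary radii gives $\kappa'\leq\kappa$.

\textbf{Step 4: The Value of $\kappa$.}
For finite parameters, $\widehat G$ is positive up to the boundary, so $\kappa>0$. On the unit ball, \eqref{eq:ball} and \eqref{eq:g} give
\[
\widehat G(r,1,-1)=\sum_{j\geq0}\frac{r^j\widehat Z_j(-1)}{j+1+\beta}=\int_0^1\widehat P(r\tau,-1)\,\tau^\beta\,d\tau .
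\]
Letting $r\to1$ proves \eqref{eq:kappa} for $b=1$. The general case follows by scaling.
\end{proof}

The usual consequences of the comparison now hold in the whole range.

\begin{corollary}\label{cor:norms}
Assume \eqref{eq:range}, and let $(u,v)$ be admissible. Then $v=v^\#$. On each sphere $\{|x|=r\}$, and hence on $A$, we have $\|u\|_p\leq\|v\|_p$ for $1\leq p\leq+\infty$, and
\[
\operatorname{ess\,inf}v\leq\operatorname{ess\,inf}u\leq\operatorname{ess\,sup}u\leq\operatorname{ess\,sup}v .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:range}(ii) to the pair $(v,v)$ with source $f^\#$, and use \eqref{eq:sym}. For the remaining claims, take $\phi(t)=|t|^p$, $(t-c)_+$, and $(c-t)_+$ in Theorem \ref{th:range}(iii).
\end{proof}

We turn to stability.

\begin{proof}[Proof of Theorem \ref{th:stab}]
Let $w$ be as in Step 1 above. Write $u,v$ for the slices at radius $r$, and define on $\Sp$
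\[
V=v-r\mu(wf)\,\xi_1,\qquad W=v-r\delta(wf)\,\xi_1 .
\]
Inequality \eqref{eq:key}, applied to the pair $(v,v)$ with source $f^\#$, says that $V^\bigstar\leq JV$. So $V=V^\#$ by \eqref{eq:sym}. Each of $W$, $\frac12(W+v)$, and $v$ is $V$ plus a nonnegative multiple of $\xi_1$, so each equals its own symmetrization. Together with \eqref{eq:weighted}, this yields
\begin{equation}\label{eq:chain}
u\prec W\prec\tfrac12(W+v)\prec v .
\end{equation}

\textbf{Step 1: Stability.}
Take $w=\kappa$, and write $\mu=\mu(f)$ and $\delta=\delta(f)$. Since $\int V\xi_1\,d\sigma\geq0$ and $\int\xi_1^2\,d\sigma=\omega_n$, we have $\int v\xi_1\,d\sigma\geq\omega_n\kappa r\mu$. By \eqref{eq:chain},
\[
\int_\Sp(v^2-u^2)\,d\sigma\geq\int_\Sp(v^2-W^2)\,d\sigma\geq\omega_n\kappa^2r^2\,\delta(2\mu-\delta)\geq\omega_n\kappa^2r^2\,\mu\delta .
\]
Lemma \ref{lem:moment} now gives (a) for $\phi(t)=t^2$. For general $\phi$, add the inequality of Theorem \ref{th:range}(iii) for the convex function $\phi(t)-t^2$.

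\textbf{Step 2: The Exponent.}
Let $\chi_+,\chi_-\geq0$ be nonzero smooth functions with disjoint compact supports in $(a,b)$. With $\eta_\pm$ as before, put
\[
f(s\xi)=\chi_+(s)\,\xi\cdot\eta_++\chi_-(s)\,\xi\cdot\eta_- .
\]
Then $f^\#=(\chi_++\chi_-)\xi_1$ does not depend on $\varepsilon$. With $U_\pm=H_1^{-1}\chi_\pm$, we have
\[
\int_\Sp(v^2-u^2)\,d\sigma=2\omega_nU_+(r)U_-(r)(1-\cos2\varepsilon)=O(\varepsilon^2).
\]
Each $f^\#\circ R$ has the form $(\chi_++\chi_-)\,\xi\cdot e$ with $e\in\Sp$, and $|\eta_\pm-e|\geq\sin\varepsilon$ for at least one sign. For that sign, test with a fixed multiple of $\chi_\pm(s)\,\xi\cdot(\eta_\pm-e)/|\eta_\pm-e|$. This gives $d(f)\geq c\sin\varepsilon$ with $c>0$ independent of $\varepsilon$. So no power below $2$ is possible.

\textbf{Step 3: Equality.}
Take $w(s)=\min\{1,2\pi\widehat G(r,s,-1)\}$. This is positive on $(a,b)$, even under Dirichlet conditions. If $\delta(wf)>0$, then $W\neq v$ almost everywhere. By \eqref{eq:chain} and strict convexity,
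\[
\int\phi(u)\leq\int\phi\Big(\frac{W+v}2\Big)<\frac12\int\phi(W)+\frac12\int\phi(v)\leq\int\phi(v),
\]
contrary to the hypothesis. So $\delta(wf)=0$, and Lemma \ref{lem:moment} gives $wf=wf^\#\circ R$ for some $R$. Hence $f=f^\#\circ R$. Then $u-v\circ R$ is a null solution, so it is radial, and it vanishes by \eqref{eq:means}.
\end{proof}

We next consider individual norms on the ball.

\begin{proof}[Proof of Theorem \ref{th:lp}]
By scaling, assume $b=1$. If $\beta>-1$, the inequality holds by Corollary \ref{cor:norms}. If $\beta=-k$ for a positive integer $k$, it fails for $f=0$, $u=r^kY_k$, and $v=0$. So assume that
\[
\gamma=-\beta-1
\]
is positive and not an integer. Then $H$ is invertible. The case $p=+\infty$ is covered by Theorem \ref{th:range}.

\textbf{Step 1: Failure for $p\neq2$.}
By \eqref{eq:ball}, for small $r_0>0$ we have $g_1(r_0,r_0)>0>g_1(r_0,1)$. Put $\psi=\operatorname{sgn}g_1(r_0,\cdot)$, and let $U=H_1^{-1}\psi$ and $V=H_1^{-1}|\psi|$. These functions are bounded and continuous, and $|U(r_0)|>|V(r_0)|$. So $|U|>|V|$ on a closed interval $I\subseteq(0,1)$ of positive length.

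Let $\chi\geq0$ be a smooth radial function satisfying the Robin condition, and let $M\geq1$. The source $f=\psi(r)\xi_1-M\Delta\chi$ has $f^\#=|\psi(r)|\xi_1-M\Delta\chi$. Hence
\[
u=M\chi+U\xi_1,\qquad v=M\chi+V\xi_1 .
\]
Put $\Theta(c,y)=\frac12(|c+y|^p+|c-y|^p)-|c|^p$. By the symmetry $\xi\mapsto-\xi$,
\[
\|u\|_p^p-\|v\|_p^p=\int_A\big(\Theta(M\chi,U\xi_1)-\Theta(M\chi,V\xi_1)\big)\,dx .
\]

If $1\leq p<2$, choose $\chi$ to vanish exactly when $|x|\in I$. We have $0\leq\Theta(c,y)\leq|y|^p$, and $\Theta(c,y)\to0$ as $c\to\infty$. So as $M\to\infty$, the integral tends to
\[
\int_{\{|x|\in I\}}(|U|^p-|V|^p)|\xi_1|^p\,dx>0 .
\]

If $p>2$, choose $\chi\not\equiv0$ supported in $\{|x|\in I\}$. We have $0\leq\Theta(c,y)\leq C(|c|^{p-2}y^2+|y|^p)$. So $M^{2-p}$ times the integral tends to
\[
\frac{p(p-1)}2\int_A\chi^{p-2}(U^2-V^2)\xi_1^2\,dx>0 .
\]
In both cases $\|u\|_p>\|v\|_p$ for large $M$.

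\textbf{Step 2: A Formula for the $L^2$-Norm.}
Let $G_{\mathrm D}$ be the Dirichlet solution operator. By \eqref{eq:ball}, $u=G_{\mathrm D}f+h$, where $h$ is harmonic with radial kernels $(rs)^k/(k+\beta)$. Expand
\[
\|u\|_2^2=\|G_{\mathrm D}f\|_2^2+2\langle f,G_{\mathrm D}h\rangle+\|h\|_2^2,
\]
and use
\[
G_{\mathrm D}(r^kY_k)=\frac{(1-r^2)r^kY_k}{2(2k+n)},\qquad\int_0^1r^{2k+n-1}\,dr=\frac1{2k+n}.
\]
After symmetrizing in $r$ and $s$, we obtain
\begin{equation}\label{eq:L2}
\|u\|_2^2=\|G_{\mathrm D}f\|_2^2+\int_0^1\!\!\int_0^1\Big(\iint L(r,s,\xi\cdot\eta)f(r\xi)f(s\eta)\,d\sigma\,d\sigma\Big)(rs)^{n-1}\,dr\,ds .
\end{equation}
Here, with $\rho=rs$ and $\vartheta=1-\frac12(r^2+s^2)\in(0,1-\rho]$,
\[
L(r,s,t)=\sum_{k\geq0}\frac{\rho^kZ_k(t)}{2k+n}\Big(\frac\vartheta{k+\beta}+\frac1{(k+\beta)^2}\Big).
\]
By \eqref{eq:Z}, we have $\partial_tL=\omega_n^{-1}\rho\,\Sigma(\rho,\vartheta,t)$, where
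\[
\Sigma(\rho,\vartheta,t)=\sum_{j\geq0}\rho^jN_j(t)\Big(\frac\vartheta{j-\gamma}+\frac1{(j-\gamma)^2}\Big),\qquad N_j=\frac{2\pi\omega_n\widehat Z_j}{2j+n+2}.
\]

\textbf{Step 3: Sufficiency for $p=2$.}
Let $0<\gamma<1$. We have $N_0=1/(n+2)$. Since $\widehat P$ is increasing in $t$,
\[
\sum_{j\geq1}\rho^jN_j(t)=\int_0^1\big(2\pi\omega_n\widehat P(\rho y^2,t)-1\big)y^{n+1}\,dy\geq-\Phi(\rho),
\]
with equality at $t=-1$. For $j\geq1$,
\[
\frac\vartheta{j-\gamma}+\frac1{(j-\gamma)^2}=\int_0^1\tau^{j-\gamma-1}\Big(\vartheta+\log\frac1\tau\Big)d\tau .
\]
Hence $\Sigma(\rho,\vartheta,t)\geq I_2(\rho)-\vartheta I_1(\rho)$, where
\begin{align*}
I_1(\rho)&=-\sum_{j\geq0}\frac{\rho^jN_j(-1)}{j-\gamma}=\frac1{(n+2)\gamma}+\int_0^1\Phi(\rho\tau)\tau^{-\gamma-1}\,d\tau,\\
I_2(\rho)&=\sum_{j\geq0}\frac{\rho^jN_j(-1)}{(j-\gamma)^2}=\frac1{(n+2)\gamma^2}-\int_0^1\Phi(\rho\tau)\tau^{-\gamma-1}\log\frac1\tau\,d\tau .
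\end{align*}
The integrals show that both functions are continuous on $[0,1]$, and that $I_1$ is positive and increasing. The series show that $(\rho^{-\gamma}I_2)'=-\rho^{-\gamma-1}I_1$. Therefore
\begin{align*}
I_2(\rho)&=\rho^\gamma I_2(1)+\rho^\gamma\int_\rho^1I_1(\tau)\tau^{-\gamma-1}\,d\tau\\
&\geq\rho^\gamma I_2(1)+\frac{1-\rho^\gamma}\gamma I_1(\rho)\geq\rho^\gamma I_2(1)+(1-\rho)I_1(\rho),
\end{align*}
where the last step uses the concavity of $\rho^\gamma$. Since $\vartheta\leq1-\rho$, we conclude that $\Sigma\geq\rho^\gamma I_2(1)$.

By \eqref{eq:gamma}, $I_2(1)\geq0$ exactly when $\gamma\leq\gamma_n$. In that case $L$ is nondecreasing in $t$. By Theorem \ref{th:BT}, the second term in \eqref{eq:L2} does not decrease when $f$ is replaced by $f^\#$. Neither does the first term, by Corollary \ref{cor:norms} with $\beta=+\infty$. Thus $\|u\|_2\leq\|v\|_2$.

\textbf{Step 4: Necessity for $p=2$.}
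Suppose that the $L^2$ comparison holds. Let $T$ be the operator on $L^2(\Sp)$ that multiplies harmonics of degree $k$ by $(2k+n)^{-1}(k+\beta)^{-2}$. Take $F_1,F_2\in L^2(\Sp)$ with $F_1=F_1^\#$, take $\varepsilon>0$, and put
\[
f_j(r\xi)=j\,\one_{(1-1/j,\,1)}(r)F_1(\xi)+\varepsilon j\,\one_{(1-2/j,\,1-1/j)}(r)F_2(\xi).
\]
For $\psi\in L^2(A)$ and $r\geq1/2$, the slice of $G_{\mathrm D}\psi\in H_0^1(A)$ at radius $r$ has norm at most $C\sqrt{1-r}\,\|\psi\|_2$. By duality, $\|G_{\mathrm D}f_j\|_2\to0$. So \eqref{eq:L2} gives
\[
\|H^{-1}f_j\|_2^2\to\langle T(F_1+\varepsilon F_2),F_1+\varepsilon F_2\rangle .
\]
The same holds for $f_j^\#$, with $F_2^\#$ in place of $F_2$. Comparing the two limits and letting $\varepsilon\to0$, we get $\langle TF_1,F_2\rangle\leq\langle TF_1,F_2^\#\rangle$. Taking indicators for $F_2$ and using \eqref{eq:sym} shows that $TF_1=(TF_1)^\#$.

Now choose $F_1(\xi)=P(\rho,\xi_1)$ and differentiate $TF_1$ in $\xi_1$. The result is
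\[
\Sigma(\rho,0,t)\geq0,\qquad0<\rho<1,\quad-1\leq t\leq1 .
\]
If $\gamma<1$, take $t=-1$ and let $\rho\to1$. Then $I_2(1)\geq0$, that is, $\gamma\leq\gamma_n$.

If $\gamma>1$, apply \eqref{eq:dom} and let $\rho\to1$. This gives $(2j+n+2)(j-\gamma)^2\geq(n+2)\gamma^2$ for every $j$. But for $j=\lfloor\gamma\rfloor\geq1$ and $e=\gamma-j\in(0,1)$,
\[
(n+2)\gamma^2>(n+2)e^2+2je>(2j+n+2)e^2,
\]
a contradiction.
\end{proof}

It remains to treat cylinders.

\begin{proof}[Proof of Theorem \ref{th:cyl}]
Now a bar denotes the average in $y$, and $H$ is the Laplacian on $\Omega$ with the stated boundary conditions. The argument for \eqref{eq:means} gives $\bar u=\bar v$. We have
\[
H=H_{\mathrm R}\otimes I+I\otimes H_{\mathrm N},
\]
where $H_{\mathrm R}$ is the Robin Laplacian of $D$ and $H_{\mathrm N}$ is the Neumann Laplacian of $(0,\ell)$. On functions with zero averages in $y$, the lowest eigenvalue of $H$ is
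\[
\Lambda=\lambda_1(D;\alpha)+\pi^2/\ell^2 .
\]
A corresponding eigenfunction is $\Psi=\varphi(x)\cos(\pi y/\ell)$, where $\varphi>0$ is the first eigenfunction of $H_{\mathrm R}$.

\textbf{Step 1: Sufficiency.}
If $\Lambda>0$, then
\[
u-\bar u=\int_0^\infty\big(e^{-tH_{\mathrm R}}\otimes e^{-tH_{\mathrm N}}\big)(f-\bar f)\,dt
\]
in $L^2(\Omega)$, and the same formula holds for $v$ and $f^\#$. Even reflection turns $e^{-tH_{\mathrm N}}$ into the heat semigroup of a circle, whose kernel decreases with distance. So Theorem \ref{th:BT} on the circle gives
\[
\int_Ee^{-tH_{\mathrm N}}F\,dy\leq\int_0^{|E|}e^{-tH_{\mathrm N}}F^\#\,dy
\]
for $F\in L^2(0,\ell)$ and measurable $E\subseteq(0,\ell)$.

The semigroup $e^{-tH_{\mathrm R}}$ preserves positivity for every real $\alpha\in L^\infty(\partial D)$. This follows from the Beurling--Deny criterion, since the quadratic form is unchanged by taking absolute values. Apply the last inequality to $F=(f-\bar f)(x,\cdot)$, then apply $e^{-tH_{\mathrm R}}$ and integrate in $t$. For each $E$ we obtain
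\[
\int_Eu(x,y)\,dy\leq Jv(x,|E|)\qquad\text{for almost every }x .
\]
One null set serves for all finite unions of intervals with rational endpoints, and hence by approximation for all $E$. This proves (ii). Statement (iii) follows from (ii) by Proposition \ref{prop:maj}.

\textbf{Step 2: Necessity.}
Suppose that $\Lambda\leq0$. If some null solution $z$ depends on $y$, then $f=0$, $u=z-\bar z$, and $v=0$ violate (iii). Otherwise $\Lambda<0$, and $H$ is invertible on functions with zero averages.

Fix $x_0\in D$, and repeat Step 2 of the proof of Theorem \ref{th:range} at the point $(x_0,0)$. Take $g=\Psi\one_{\{|x-x_0|>\varepsilon\}}$, and take $\chi\in C_c^\infty(D\times(-\ell,\ell))$ even in $y$. Then $p_j$ is even in $y$, so it satisfies the boundary conditions. By even reflection and interior regularity, all the functions involved are continuous on $D\times[0,\ell]$, and $H^{-1}g\to\Psi/\Lambda$ locally uniformly there as $\varepsilon\to0$. Hence we may fix $\varepsilon$ so that $z=H^{-1}g$ is negative at $(x_0,0)$.

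As before, $Hv_j=(Hu_j)^\#$ and the pair is admissible. For large $j$, the function $v_j(x_0,\cdot)$ attains its maximum near $y=0$, where $u_j>v_j$. By continuity, there is a number $c$ such that
\[
\max_yv_j(x,y)<c<\max_yu_j(x,y)
\]
for all $x$ near $x_0$. So (iii) fails for $\phi(t)=(t-c)_+$.
\end{proof}

\subsection*{Concluding Remarks}
Theorems \ref{th:range} and \ref{th:cyl} settle the question of negative parameters for the three comparison principles of \cite{L}. In each setting, what matters is the sign of the lowest eigenvalue among functions with zero slice averages. The sign of the lowest eigenvalue of the full problem plays no role, because symmetrization does not change those averages.

Some related questions remain. On shells, we have not determined the exact range for a single $L^p$-norm with $p<+\infty$, and Theorem \ref{th:lp} suggests that it can be larger than \eqref{eq:range}. We do not know the best value of $c_n$ in Theorem \ref{th:stab}. Finally, our method keeps the domain fixed, so it says nothing about negative parameters in the comparison of \cite{ANT}, where the domain is replaced by a ball.

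\end{document}
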